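# Selection of degenerate pulled fronts and the Dee–van Saarloos transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the marginal stability conjecture for higher-order parabolic equations with monotone absorption whose linear spreading speed is set by a root of the dispersion relation of multiplicity $k\ge3$. For an open and dense set of steep initial data, of any size, the solution converges to a critical front, and Bramson's coefficient $3/2$ in the logarithmic delay is replaced by $1+1/k$. We also unfold the degeneracy. For the extended Fisher–Kolmogorov equation this describes the onset of pattern formation observed by Dee and van Saarloos: the phases left behind the front alternate at positions given by the zeros of the Airy function.

## 1. Introduction

We study invasion of the state $u=0$ in the equation
$$u_t=P(\partial_x)u+\varepsilon u-g(u),\qquad x\in\mathbb R,\ t>0, \tag{1.1}$$
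where $P$ is a real polynomial of degree $2n$ and $\varepsilon$ is a small parameter. We make two standing assumptions. First, there are $c_*\in\mathbb R$, $\eta>0$, $q\neq0$ and $k\ge3$ such that
$$Q(\nu):=P(\nu-\eta)+c_*(\nu-\eta)=q\nu^k+O(\nu^{k+1}),\qquad \operatorname{Re}Q(i\xi)<0\quad(\xi\in\mathbb R\setminus\{0\}). \tag{1.2}$$
Second, $g\in C^2(\mathbb R)$ satisfies
$$g(0)=g'(0)=0,\qquad g'\ge0,\qquad |g(u)|\le C(1+|u|^3),\qquad \lim_{|u|\to\infty}g(u)/u=\infty. \tag{1.3}$$
By (1.2), $c_*$ is the linear spreading speed at $\varepsilon=0$. Critical fronts $U(x-c_*t)$ solve
$$P(\partial_x)U+c_*U'=g(U). \tag{1.4}$$

The main example is the extended Fisher–Kolmogorov (EFK) equation $u_t=-\gamma u_{xxxx}+u_{xx}+u-u^3$. After rescaling $x$, $t$ and $u$, it reads
$$u_t=-\tfrac1{12}u_{xxxx}+u_{xx}+(1+\varepsilon)u-u^3,\qquad \varepsilon=12\gamma-1. \tag{1.5}$$
Here $\eta=\sqrt2$, $c_*=4\sqrt2/3$ and $Q(\nu)=\frac{\sqrt2}{3}\nu^3-\frac1{12}\nu^4$, so $k=3$. Using formal arguments and simulations, Dee and van Saarloos [10] found a transition at $\gamma=1/12$. Below it, the front leaves a constant state behind. Above it, the front leaves an array of kinks; see also [23, §2.11.1].

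The marginal stability conjecture asserts that steep data select the critical front [4, 23]. For the Fisher–KPP equation, Bramson [8] proved this with the delay $\frac3{2\eta}\log t$; see [17] for a PDE approach. Ebert and van Saarloos [12] predicted that this delay is universal. Without a comparison principle, selection was proved by Avery and Scheel [6] and Avery [1], for open sets of data near a spectrally stable front. Their spectral hypotheses hold for the EFK equation with small $\gamma$ [3].

These results require a double root, $k=2$, for which the leading edge is Gaussian. For the EFK equation with general $\gamma$, weighted energy estimates bound the speed from above [9, 13]. To our knowledge, no selection theorem was available for $k\ge3$, and the transition of [10] had no rigorous description. The one selection theorem for pattern-forming fronts that we know concerns pushed fronts [2].

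We need some notation to state our results. Let $m$ be the number of roots of $q\zeta^k=1$ with negative real part, and set
$$m'=k-m,\qquad \alpha=1+\frac1k,\qquad \kappa=\frac1{m!\,m'!\,|q|},\qquad r=16nk .$$
Define the real entire function
$$\mathcal A(s)=\frac{\kappa}{2\pi i}\int_{\infty e^{-i\pi m'/k}}^{\infty e^{i\pi m'/k}}e^{q\nu^k+s\nu}\,d\nu .$$
On the two rays we have $q\nu^k<0$, by (2.5) below, and $\mathcal A(0)=\kappa\pi^{-1}\Gamma(\alpha)|q|^{-1/k}\sin(\pi m'/k)>0$. With $\langle x\rangle=(1+x^2)^{1/2}$, steep data form the Banach space $\mathcal X$ with norm
$$\|u_0\|_{\mathcal X}=\big\|(1+\langle x\rangle^{r+1}e^{\eta x})u_0\big\|_{L^\infty}.$$
This space contains every bounded function that vanishes for large positive $x$. We write $u^\varepsilon$ for the solution of (1.1) with datum $u_0$, and $c_\varepsilon=c_*+\varepsilon/\eta$.

**Theorem 1.** *Assume (1.2)–(1.3). For each sign, (1.4) has exactly one bounded solution $U_\pm$ with $U_\pm(x)\sim\pm x^me^{-\eta x}$ as $x\to+\infty$. For every $u_0\in\mathcal X$, the solution $u^0$ is global and the integrals in*
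$$M(u_0):=\int_{\mathbb R}x^{m'}e^{\eta x}u_0\,dx-\int_0^\infty\!\!\int_{\mathbb R}x^{m'}e^{\eta x}g\big(u^0(t,x+c_*t)\big)\,dx\,dt$$
*converge absolutely. The following statements hold for some $N$ and $C=C(u_0)$.*

*(i) The set $\{M\ne0\}$ is open and dense in $\mathcal X$. Every compactly supported datum is a limit of compactly supported data in this set.*

*(ii) If $\pm M>0$, set $X(t)=c_*t-\frac{k+1}{k\eta}\log t+\frac1\eta\log|M\mathcal A(0)|$. Then for $t\ge2$ and $x\in\mathbb R$,*
$$|u^0(t,X(t)+x)-U_\pm(x)|\le C(\log t)^N\,t^{-1/k}\,\langle x\rangle^re^{-\eta x}.$$

*(iii) If $M=0$, any front lags further behind: $|u^0(t,c_*t+x)|\le C(\log t)^Nt^{-1-2/k}\langle x\rangle^re^{-\eta x}$ for $t\ge2$.*

*(iv) Let $t\to\infty$ and $\varepsilon\to0$ with $\varepsilon t^{1-1/k}/\eta\to s\in\mathbb R$. If $\pm M\mathcal A(s)>0$, then, uniformly for $x$ bounded below,*
$$u^\varepsilon\Big(t,\ c_\varepsilon t-\tfrac{\alpha}{\eta}\log t+\tfrac1\eta\log|M\mathcal A(s)|+x\Big)\to U_\pm(x).$$

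**Theorem 2.** *For the EFK equation (1.5), the front $U_+=-U_-$ is monotone with $U_+(-\infty)=1$, and $\mathcal A(s)=3\cdot2^{-5/3}\operatorname{Ai}(-2^{-1/6}s)$. Suppose that $M(u_0)\neq0$. If $T\to\infty$ and $\varepsilon T^{2/3}\to\varrho\in\mathbb R$, then*
$$u^\varepsilon(T,c_*Ty)\to\operatorname{sgn}\Big(M(u_0)\operatorname{Ai}\big(-\varrho\,(y/2)^{2/3}\big)\Big),$$
*locally uniformly on the set of $y\in(0,1)$ where the Airy function does not vanish.*

For $\varrho\le0$ the wake is therefore a single phase. For $\varrho>0$ the phase changes at those of the positions $x_j\sim2c_*(|a_j|/\varepsilon)^{3/2}$ that the front has passed, where $a_j$ are the zeros of $\operatorname{Ai}$. To leading order these positions do not depend on the datum. For large $j$ their spacing approaches $4\sqrt2\,\pi\,\varepsilon^{-3/2}$. Our statements for $\varepsilon\ne0$ concern the transition window $t=O(|\varepsilon|^{-k/(k-1)})$, not the limit $t\to\infty$ at fixed $\varepsilon\neq0$.

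The proof of Theorem 1 has four steps.

- We replace the nonlinearity by a fixed absorbing wall, and show that the resulting linear operator has no resonance at the origin.
- We expand its pointwise Green's function in powers of $\lambda^{1/k}$.
- We invert the Laplace transform and obtain local decay at the integrable rate $t^{-1-1/k}$.
- We transfer this decay, up to logarithms, to arbitrary nonnegative time-dependent walls. By (1.3), these include the nonlinear term.

The last step is the main new ingredient. It takes the place of the comparison principle and needs no smallness.

Several ideas come from earlier work. The link between a nonvanishing Evans function at a branch point and faster decay appears for $k=2$ in [14, 15, 5]; see also [16, 18, 21]. The absorbing wall is central in [12, 17], and the sign of the nonlinearity in weighted energy estimates is used in [9, 13]. The localization in Lemma 5.1 is modelled on Sjöstrand's proof of Wiener's lemma [22]. Moment identities similar to the formula for $M$ appear in [7].

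Section 2 contains the ODE estimates. Sections 3 and 4 treat the pointwise and temporal Green's functions. Theorems 1 and 2 are proved in Sections 5 and 6. The appendices contain the a priori bounds and the construction of the fronts.

## 2. Preliminaries and ODE estimates

We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, and $L^2_\pm$ for the spaces with norms $\|h\|_\pm=\|\langle x\rangle^{\pm r}h\|$. A function is *localized* if it is $O(e^{-\delta|x|})$ for some $\delta>0$.

Set $b=\varepsilon/\eta$ and assume throughout that $|b|\le1$. The function $v(t,x)=e^{\eta x}u^\varepsilon(t,x+c_\varepsilon t)$ solves
$$v_t=(Q(\partial_x)+b\partial_x)v-\mathcal N(v),\qquad \mathcal N(v)=e^{\eta x}g(e^{-\eta x}v). \tag{2.1}$$
By (1.2), there is $c>0$ such that
$$\operatorname{Re}Q(i\xi)\le-c\,\xi^{2n},\qquad \xi\in\mathbb R. \tag{2.2}$$
Every constant-coefficient operator with the same principal part as $P$ has a heat kernel bounded by
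$$C_\mu t^{-1/(2n)}\exp\big(-\mu|x|t^{-1/(2n)}\big),\qquad 0<t\le1, \tag{2.3}$$
for each $\mu>0$. This standard bound is uniform for bounded lower-order coefficients. The next lemma is proved in Appendix A.

**Lemma 2.1.** *Solutions are global, and $|v(t,x)|\le C\min(1,e^{\eta x})$ uniformly in $t\ge0$, $|b|\le1$ and $u_0$ in bounded subsets of $\mathcal X$.*

We call a measurable potential $V(t,x)$ *admissible* if $0\le V\le C\min(1,e^{-\eta x/2})$. If $|e^{-\eta x}v_j|\le C\min(1,e^{-\eta x/2})$ for $j=1,2$, then (1.3) gives
$$\mathcal N(v_1)-\mathcal N(v_2)=V\,(v_1-v_2)\quad\text{with $V$ admissible.} \tag{2.4}$$

Fix $K>0$ with $K\ge1+\sup_\xi\operatorname{Re}P(i\xi)$, and define
$$V_0=K\mathbf 1_{x<0},\qquad \mathcal L_b=Q(\partial_x)+b\partial_x-V_0,\qquad S_b(t)=e^{t\mathcal L_b}.$$
For real $b$, $S_b$ is an analytic contraction semigroup on $L^2$.

### 2.1 The spatial eigenvalues

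By (1.2), no root of $q\zeta^k=1$ is imaginary. The roots are equally spaced on a circle, so $m,m'\le\lceil k/2\rceil\le n$. Evaluating $q\zeta^k-1=q\prod_j(\zeta-\zeta_j)$ at $\zeta=0$ gives
$$(-1)^{m'}q<0. \tag{2.5}$$
For small $w$, let $\zeta_1(w),\dots,\zeta_m(w)$ be the roots of $q\zeta^k+w\zeta=1$ with negative real part, and let $\sigma(w)$ be their sum. Let $\Pi_0$ be the monic factor of $Q$ formed by its roots in $\operatorname{Re}\nu<0$, and let $q_{2n}$ be the leading coefficient of $Q$. We use the parameters
$$\lambda=z^k,\qquad b=wz^{k-1}.$$

**Lemma 2.2.** *For small complex $(z,w)$ we have $Q(\nu)+b\nu-\lambda=q_{2n}\Pi^s(\nu)\Pi^u(\nu)$, where $\Pi^s,\Pi^u$ are monic of degree $n$ and analytic in $(z,w)$. The roots of $\Pi^s$ satisfy $\operatorname{Re}\nu\le C|z|$, and those of $\Pi^u$ satisfy $\operatorname{Re}\nu\ge-C|z|$. For $z>0$ the roots of $\Pi^s$ have negative real part. Moreover, coefficientwise,*
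$$\Pi^s(\nu)=\big(\nu^m-z\sigma(w)\nu^{m-1}\big)\Pi_0(\nu)+O(z^2). \tag{2.6}$$

**Proof.** The substitution $\nu=z\zeta$ leads to $q\zeta^k+w\zeta-1+O(z)=0$. The implicit function theorem gives $k$ small roots, analytic in $(z,w)$. We assign those of the form $z\zeta_j(w)+O(z^2)$, $j\le m$, to $\Pi^s$, and the others to $\Pi^u$.

The remaining roots stay near the nonzero roots of $Q$, which are not imaginary. They form a stable and an unstable factor, both analytic in $(\lambda,b)$. Since $k\ge3$, we have $(\lambda,b)=O(z^2)$, which gives (2.6).

Finally, there are no imaginary roots when $\lambda>0$ and $b$ is real. Letting $\lambda\to\infty$ shows that $n$ roots lie on each side of the imaginary axis. ∎

### 2.2 Absence of a resonance

Let $\mathcal P_j$ be the class of $\psi\in W^{2n,\infty}_{\rm loc}$ such that $\psi$ decays exponentially at $-\infty$, and $\psi$ minus a polynomial of degree at most $j$ decays exponentially at $+\infty$. The decay is required of all derivatives up to order $2n$.

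**Lemma 2.3.** *If $0\le V\in L^\infty(\mathbb R)$ and $\psi\in\mathcal P_{m-1}$ solves $Q(\partial_x)\psi=V\psi$, then $\psi=0$.*

**Proof.** We may take $\psi$ real. Its derivatives of order at least $m$ decay at both ends. For $k\le j\le2n$, integration by parts gives
$$\int\psi\,\partial_x^j\psi=\begin{cases}(-1)^i\|\partial_x^i\psi\|^2,&j=2i,\\[2pt] \tfrac12(-1)^i\lim_{x\to+\infty}(\partial_x^i\psi)^2,&j=2i+1.\end{cases}$$
The limit vanishes unless $j=k=2m-1$. In that case $i=m'$, and the corresponding term of $\int\psi\,Q(\partial_x)\psi$ is nonpositive by (2.5).

For the even terms, apply Plancherel's theorem to $\partial_x^{\lceil k/2\rceil}\psi$ and use (2.2). This gives
$$0\le\int V\psi^2=\int\psi\,Q(\partial_x)\psi\le-c\|\partial_x^n\psi\|^2.$$
Thus $\psi$ is a polynomial that vanishes at $-\infty$. ∎

## 3. The pointwise Green's function

**Proposition 3.1.** *There is a kernel $G_{z,w}(x,y)$, analytic for $(z,w)$ near $(0,0)$, with the following properties.*

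*(i) For $z>0$ and real $w$, it is the kernel of $(\lambda-\mathcal L_b)^{-1}$.*

*(ii) The kernel $G_0:=G_{0,w}$ does not depend on $w$, and $|G_0|\le C\langle x\rangle^n\langle y\rangle^n$. The associated operator $\mathcal R$ maps each localized $h$ to the unique $\psi\in\mathcal P_{m-1}$ with $-\mathcal L_0\psi=h$.*

*(iii) There is a unique $\varphi\in\mathcal P_m$ with $\mathcal L_0\varphi=0$ and $\varphi\sim x^m$ at $+\infty$. The functional*
$$\beta(h):=\int x^{m'}(h-V_0\mathcal Rh)\,dx$$
*is not zero. It equals $\int\varphi^*h$ for a function with $|\varphi^*(y)|\le C\langle y\rangle^n$.*

*(iv) We have*
$$\big|G_{z,w}(x,y)-G_0(x,y)-\kappa z\sigma(w)\varphi(x)\varphi^*(y)\big|\le C|z|^2\langle x\rangle^{n+2}\langle y\rangle^{n+2}e^{C|z|(|x|+|y|)}.$$

**Proof.** *Step 1: construction.* We solve $(\lambda-\mathcal L_b)\psi=h$ for compactly supported $h$. Let $E^{s}$ and $E^u$ solve $\Pi^{s}(\partial_x)E^s=0$ and $\Pi^{u}(\partial_x)E^u=0$, with Cauchy data $(0,\dots,0,1)$ at $0$. A particular solution on $x>0$ is
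$$\psi_+(x)=\frac1{q_{2n}}\int_0^x\!\!\int_\xi^\infty E^s(x-\xi)E^u(\xi-y)h(y)\,dy\,d\xi .$$
It satisfies $\Pi^s(\partial_x)\psi_+=0$ to the right of the support of $h$.

On $x<0$, take $\psi_-=(\lambda+K-Q(\partial_x)-b\partial_x)^{-1}(\mathbf 1_{x<0}h)$. This is a convolution with an exponentially decaying kernel, since the symbol has $n$ roots strictly on each side of the imaginary axis.

Add to $\psi_+$ an element of $\ker\Pi^s(\partial_x)$, and add to $\psi_-$ a homogeneous solution that decays at $-\infty$. Both spaces have dimension $n$, and have analytic bases normalized by their first $n$ Cauchy data. Matching the derivatives of order $0,\dots,2n-1$ at $x=0$ gives a square linear system. Its determinant is the Evans function.

At $z=0$ the whole construction is independent of $w$, and $\Pi^s=\nu^m\Pi_0$. A zero of the determinant would give a nontrivial solution of $\mathcal L_0\psi=0$ in $\mathcal P_{m-1}$, which Lemma 2.3 excludes. The system is therefore invertible for small $(z,w)$, and this defines $G_{z,w}$. For $z>0$ the solution lies in $H^{2n}$, which proves (i).

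*Step 2: bounds.* For $A$ in a bounded set of $n\times n$ matrices and $x\ge0$, we have $|e^{Ax}|\le C\langle x\rangle^{n-1}e^{x\max\operatorname{Re}\operatorname{spec}A}$. With Lemma 2.2, the formulas of Step 1 give
$$|G_{z,w}(x,y)|\le C\langle x\rangle^n\langle y\rangle^ne^{C|z|(|x|+|y|)}, \tag{3.1}$$
$$|G_{z,w}(x,y)|\le Ce^{-\delta|x-y|}+Ce^{\delta x}\langle y\rangle^ne^{C|z||y|}\qquad(x<0). \tag{3.2}$$
At $z=0$, $E^s$ is a polynomial of degree $m-1$ plus decaying exponentials. The same formulas then send localized $h$ into $\mathcal P_{m-1}$. Together with Lemma 2.3, this proves (ii).

*Step 3: the zero mode.* Fix a smooth function $\theta$ equal to $0$ for $x\le1$ and to $x^m$ for $x\ge2$. Since $m<k$, the function $Q(\partial_x)\theta$ has compact support. We take $\varphi=\theta+\mathcal RQ(\partial_x)\theta$, which is unique by Lemma 2.3. The bound on $\varphi^*$ follows from (3.2).

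For localized $h$ and $\psi_0=\mathcal Rh$, integrate by parts $m'$ times and use (2.5):
$$\beta(h)=-\int x^{m'}Q(\partial_x)\psi_0\,dx=m'!\,|q|\lim_{x\to+\infty}\partial_x^{m-1}\psi_0. \tag{3.3}$$
The choice $h=-\mathcal L_0(\theta/x)\in C_c^\infty$ shows that $\beta\neq0$.

*Step 4: the first-order term.* For $h\in C^\infty_c$, expand the solution from Step 1 as $\psi_0+z\psi_1+\cdots$ at fixed $w$. Since $(\lambda,b)=O(z^2)$, we have $\mathcal L_0\psi_1=0$. By (3.2), $\psi_1$ decays at $-\infty$. For large $x$, (2.6) gives
$$\partial_x^m\Pi_0(\partial_x)\psi_1=\sigma(w)\,\partial_x^{m-1}\Pi_0(\partial_x)\psi_0=\sigma(w)\,\Pi_0(0)\lim_{x\to+\infty}\partial_x^{m-1}\psi_0 .$$
By (3.3), $\psi_1$ belongs to $\mathcal P_m$ and its coefficient of $x^m$ is $\kappa\sigma(w)\beta(h)$. Lemma 2.3 then gives $\psi_1=\kappa\sigma(w)\beta(h)\varphi$.

The remainder in (iv) is bounded by applying Cauchy's estimate to (3.1) on discs of radius $c/(1+|x|+|y|)$. ∎

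## 4. The temporal Green's function

Set $\pi_b(t)=t^{-\alpha}\mathcal A(bt^{1-1/k})$.

**Proposition 4.1.** *Fix $B>0$. For $t\ge1$ and real $b$ with $|b|t^{1-1/k}\le B$,*
$$\|S_b(t)h-\pi_b(t)\beta(h)\varphi\|_-\le Ct^{-\alpha-1/k}\|h\|_+, \tag{4.1}$$
$$\Big\|\int_0^tS_b(\tau)h\,d\tau-\mathcal Rh\Big\|_-\le Ct^{-1/k}\|h\|_+ . \tag{4.2}$$
*In particular, $\|S_b(\tau)h\|_-\le C\langle\tau\rangle^{-\alpha}\|h\|_+$ for $0\le\tau\le t$.*

**Proof.** It suffices to consider large $t$.

*Step 1: the resolvent on $L^2$.* Let $\omega\ne0$ be real and put $\hat\omega=\min(1,|\omega|)$. Then $|i\omega-Q(i\xi)-ib\xi|\ge c\hat\omega^{2n}$. This is immediate when $|\xi|$ is at most a small multiple of $\hat\omega$, and it follows from (2.2) otherwise.

If $(i\omega-\mathcal L_b)\psi=h$, taking real parts gives $\int V_0|\psi|^2\le\|h\|\|\psi\|$. Hence
$$\|\psi\|\le C\hat\omega^{-2n}\|h-V_0\psi\|\le C\hat\omega^{-2n}\big(\|h\|+\|h\|^{1/2}\|\psi\|^{1/2}\big),$$
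so $\|\psi\|\le C\hat\omega^{-4n}\|h\|$. Boundary points of the spectrum are approximate eigenvalues, so $i\omega$ lies in the resolvent set.

Let $\rho=t^{-1/(8n)}$ and $d=ct^{-1/2}$ with $c$ small. By a Neumann series, the resolvent is $O(t^{1/2})$ for $-d\le\operatorname{Re}\lambda\le0$ and $|\operatorname{Im}\lambda|\ge\rho$. By ellipticity, it is $O(1/|\lambda|)$ for large $|\lambda|$ with $|\arg\lambda|\le4\pi/5$.

*Step 2: truncation.* Let $\chi$ be the indicator of $\{|x|\le\rho^{-1/k}\}$. Since $S_b$ is a contraction, replacing $S_b(\tau)$ by $\chi S_b(\tau)\chi$ costs at most $2\rho^{r/k}=2t^{-2}$ in the norm of operators $L_+^2\to L^2_-$. Truncating $\mathcal R$ and $\beta(\cdot)\varphi$ in the same way costs $C\rho^{(r-n-1)/k}\le Ct^{-1/k}$. It is therefore enough to estimate the truncated operators.

Choose $\Lambda$ so large that $w=b/z^{k-1}$ is small whenever $|\lambda|\ge\Lambda/t$. The kernel $\chi G_{z,w}\chi$ continues $\chi(\lambda-\mathcal L_b)^{-1}\chi$ analytically to the slit annulus
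$$\Lambda/t\le|\lambda|\le2\rho,\qquad |\arg\lambda|\le\pi .$$
There the exponential factors of Section 3 are bounded on the support of $\chi$.

*Step 3: the contour.* We deform the inversion contour into three parts.

- $\Gamma_1$ starts at $-d$, follows the lower side of the negative axis, goes around the circle $|\lambda|=\Lambda/t$, and returns to $-d$ along the upper side.
- $\Gamma_2$ consists of the segments $\operatorname{Re}\lambda=-d$, $0<|\operatorname{Im}\lambda|\le\rho$.
- $\Gamma_3$ continues along this line up to a large fixed height, and then follows rays of direction $e^{\pm3\pi i/4}$.

The contributions of $\Gamma_2$ and $\Gamma_3$ are $O(t^{C}e^{-c\sqrt t})$. On $\Gamma_1$ we use Proposition 3.1(iv). The term $G_0$ integrates to zero, and the remainder contributes at most
$$C\int_{\Gamma_1}|e^{\lambda t}|\,|\lambda|^{2/k}\,|d\lambda|\le Ct^{-1-2/k}.$$

In the first-order term we extend $\Gamma_1$ to the infinite Hankel contour $\mathcal H$, with an error $O(e^{-c\sqrt t})$. We have $z\sigma(w)=\sum_{j\le m}\nu_j(\lambda)$, where $\nu_j=z\zeta_j(w)$ solves $q\nu^k+b\nu=\lambda$. Integration by parts gives
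$$\int_{\mathcal H}e^{\lambda t}\nu_j(\lambda)\,d\lambda=-\frac1t\int_{\nu_j(\mathcal H)}e^{t(q\nu^k+b\nu)}\,d\nu .$$
The curve $\nu_j(\mathcal H)$ comes from infinity in the direction $\arg\zeta_j(0)-\pi/k$ and leaves in the direction $\arg\zeta_j(0)+\pi/k$. The arguments of the $\zeta_j(0)$ run from $(m'+1)\pi/k$ to $2\pi-(m'+1)\pi/k$ in steps of $2\pi/k$. The $m$ curves thus add up to one curve from the direction $m'\pi/k$ to the direction $-m'\pi/k$. After rescaling $\nu$ by $t^{-1/k}$,
$$\frac\kappa{2\pi i}\int_{\mathcal H}e^{\lambda t}z\sigma(w)\,d\lambda=\pi_b(t).$$
This proves (4.1).

For (4.2), insert the factor $1/\lambda$ in the inversion integral. On $\Gamma_1$ the term $G_0$ now gives the residue $G_0$. The other terms are bounded by $C\int_{\Gamma_1}|e^{\lambda t}||\lambda|^{1/k-1}|d\lambda|\le Ct^{-1/k}$. ∎

## 5. Nonlinear selection

We work on a time interval $[0,T]$ with $|b|T^{1-1/k}\le B$. All constants are independent of $b$ and $T$. We write $S=S_b$ and $(S*f)(t)=\int_0^tS(t-\tau)f(\tau)\,d\tau$. Equation (2.1) becomes
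$$v=S(t)v_0+S*f,\qquad f=V_0v-\mathcal N(v)=(V_0-V)v, \tag{5.1}$$
where $V$ is admissible. For an admissible $V$, put
$$[p]=\|p\|_-+\|V_0p\|_++\|Vp\|_+ .$$

### 5.1 A substitute for the comparison principle

**Lemma 5.1.** *Let $V$ be admissible and $\ell\ge2$. Suppose that $p\in L^\infty(0,T;L^2_-)$ satisfies*
$$p=F+S*\big((V_0-V)p\big),\qquad \|F(t)\|_-+\|\mathbf 1_{x<-\ell}\,p(t)\|_+\le\delta\quad\text{on }[0,T].$$
*Then $[p(t)]\le C\ell^N\delta$ on $[0,T]$, with $C$ and $N$ independent of $\ell$ and $\delta$.*

**Proof.** Let $H=(V_0-V)\mathbf 1_{x\ge-\ell}$. Then $\|Hh\|_+\le C\ell^{2r}\|h\|_-$ for every $h$. Similarly $[p]\le C\ell^{2r}\|p\|_-+C\delta$, so it suffices to bound $\|p\|_-$. By Proposition 4.1, the region $x<-\ell$ contributes $O(\delta)$ to the convolution. Absorbing this into $F$, we have
$$p=F+S*(Hp),\qquad\|F(t)\|_-\le C\delta. \tag{5.2}$$

*Step 1: an estimate in $L^2$ in time.* Let $(p,F)$ be any pair satisfying the equation in (5.2). The function $\psi=S*(Hp)$ vanishes at $t=0$ and solves
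$$\psi_t=(Q(\partial_x)+b\partial_x)\psi-(V_0-H)\psi+HF .$$
The potential $V_0-H$ is nonnegative and equals $K$ on $x<-\ell$. Set $D=\|\partial_x^n\psi\|^2+\|\mathbf 1_{x<-\ell}\psi\|^2$. By (2.2),
$$\tfrac12\tfrac{d}{dt}\|\psi\|^2+cD\le\|HF\|_+\|\psi\|_- .$$
The quantity $D^{1/2}$ controls $\psi,\dots,\partial_x^{n-1}\psi$ at $x=-\ell$. Taylor's formula then gives $|\psi(x)|\le C\ell^n\langle x\rangle^nD^{1/2}$ for $x\ge-\ell$. Hence $\|\psi\|_-^2\le C\ell^{2n}D$. Integrating in time, we find for every $t_0\le T$ that
$$\|p\|_{L^2(0,t_0;L^2_-)}\le C\ell^{2n+2r}\|F\|_{L^2(0,t_0;L^2_-)}. \tag{5.3}$$

*Step 2: localization in time.* Extend $p$ by zero to $t<0$. For $R\ge1$, define the finite quantity
$$Z^2=\sup_{t_0\le T}\frac1R\int_{t_0-R}^{t_0}\|p(t)\|_-^2\,dt.$$
Fix $t_0$. Let $\chi(t)$ equal $0$ for $t\le t_0-2R$, equal $1$ for $t\ge t_0-R$, and be affine in between. Then $\chi p=\chi F+E+S*(H\chi p)$, where
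$$E(t)=\int_0^tS(\tau)\big(\chi(t)-\chi(t-\tau)\big)(Hp)(t-\tau)\,d\tau .$$
Both $\chi F$ and $E$ vanish for $t\le t_0-2R$. By Minkowski's inequality,
$$\|E\|_{L^2(0,t_0;L^2_-)}\le C\ell^{2r}R^{1/2}Z\int_0^\infty\langle\tau\rangle^{-\alpha}\min(1,\tau/R)\,d\tau\le C\ell^{2r}R^{1/2-1/k}Z .$$
Applying (5.3) to $\chi p$ and taking the supremum over $t_0$ gives
$$Z\le C_1\ell^{2n+2r}\big(\delta+\ell^{2r}R^{-1/k}Z\big),$$
where we may take $C_1\ge1$. Choose $R=(2C_1\ell^{2n+4r})^k$. Then $Z\le2C_1\ell^{2n+2r}\delta$.

Finally, split the integral in (5.2) into intervals of unit length. This gives $\|p(t)\|_-\le C\delta+C\ell^{2r}R^{1/2}Z$, which is the claim. ∎

### 5.2 Decay

**Lemma 5.2.** *Let $V$ be admissible and $\tau_0\ge2$. Suppose that $p=F_0+S*((V_0-V)p)$ on $[0,T]$, with*
$$\|F_0(t)\|_-\le C(t+\tau_0)^{-\alpha},\qquad |p(t,x)|\le C\tau_0^{r+2}\min(1,e^{\eta x}).$$
*Then $[p(t)]\le C'(\log(t+\tau_0))^N(t+\tau_0)^{-\alpha}$ on $[0,T]$, with $C'$ and $N$ independent of $\tau_0$.*

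**Proof.** Here $\lesssim$ hides a constant times a power of $\log(t+\tau_0)$. We apply Lemma 5.1 on $[0,t]$, with $\ell$ a large multiple of $\log(t+\tau_0)$. This ensures $\|\mathbf 1_{x<-\ell}p\|_+\le C(t+\tau_0)^{-2}$.

A first application gives $[p(t)]\lesssim\tau_0^{-\alpha}$. This proves the lemma for $t\le\tau_0$. It also proves, for all $t$, the case $j=0$ of the bound
$$[p(t)]\lesssim(t+\tau_0)^{-j/k}.$$

Assume this bound for some $j\le k$, and let $t\ge\tau_0$. With $\chi(s)=(2s/t-1)_+$, the function $\chi p$ solves the equation of Lemma 5.1 on $[0,t]$ with
$$F(s)=\chi(s)F_0(s)+\int_0^sS(s-\tau)\big(\chi(s)-\chi(\tau)\big)\big((V_0-V)p\big)(\tau)\,d\tau .$$
This vanishes for $s\le t/2$. For $s\ge t/2$, the times $\tau<t/4$ contribute $\lesssim t^{-\alpha}t^{1-j/k}$. The remaining times contribute $\lesssim t^{-1-j/k}\int_0^t\langle\tau\rangle^{1-\alpha}d\tau$. Hence $\|F\|_-\lesssim t^{-(j+1)/k}$, and Lemma 5.1 gives the bound for $j+1$. The induction ends at $j=k+1$. ∎

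From now on, $\lesssim$ hides a constant times a power of $\log(2+t)$. Lemmas 2.1 and 5.2 with $\tau_0=2$ give
$$[v(t)]+\|f(t)\|_+\lesssim\langle t\rangle^{-\alpha}, \tag{5.4}$$
uniformly for $u_0$ in bounded subsets of $\mathcal X$.

### 5.3 Convergence to the front

Proposition B.1 provides the fronts $U_\pm$. Set $W_0=0$ and, for $a\neq0$,
$$W_a(x)=e^{\eta x}U_{\operatorname{sgn}a}(x-x_a),\qquad x_a=\eta^{-1}\log|a| .$$
Put $f_a=V_0W_a-\mathcal N(W_a)$. Then $W_a-a\varphi\in\mathcal P_{m-1}$, and $-\mathcal L_0W_a=f_a$ is localized. Proposition 3.1(ii) gives
$$W_a=a\varphi+\mathcal Rf_a. \tag{5.5}$$

We have $W_a=|a|W_{\pm1}(\cdot-x_a)$, and the same scaling holds for $\mathcal N(W_a)$. For $0<|a|\le C$, the $a$-derivatives of $W_a$ and $f_a$ are therefore bounded, in the norms below, by a power of $\langle\log|a|\rangle$. Integrate in $a$, treating $|a|\le t^{-2}$ separately. For bounded $a,a'$ and any $t\ge2$, this gives
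$$\|\langle x\rangle^{-m}(W_a-W_{a'})\|_{W^{1,\infty}}+\|f_a-f_{a'}\|_+\lesssim|a-a'|+t^{-2}. \tag{5.6}$$

**Proposition 5.3.** *For $4\le t\le T$, let $M_t=\beta\big(v_0+\int_0^{t/4}f\,d\tau\big)$ and $a(s)=M_t\pi_b(s)$. Then*
$$|v(t,x)-W_{a(t)}(x)|\lesssim t^{-\alpha-1/k}\langle x\rangle^r .$$

**Proof.** By (5.4), $M_t$ is bounded. On $[t/4,t]$ we have $|\pi_b|+t|\pi_b'|\le Ct^{-\alpha}$. Let $\chi(s)=(2s/t-1)_+$ and define
$$p(s)=\chi(s)\big(v(s)-W_{a(s)}\big),\qquad\tilde f(s)=\chi(s)f_{a(s)},$$
both being zero for $s\le t/2$. By (2.4), $\chi f-\tilde f=(V_0-V)p$ for an admissible $V$.

Equations (5.1) and (5.5) give $p=F+S*((V_0-V)p)$. Here $F=0$ for $s\le t/2$, and for $s\ge t/2$,
$$\begin{aligned}F(s)={}&\chi(s)\Big(S(s)v_0+\int_0^{t/4}S(s-\tau)f(\tau)\,d\tau-a(s)\varphi\Big)+\int_{t/4}^sS(s-\tau)\big(\chi(s)-\chi(\tau)\big)f(\tau)\,d\tau\\&+\int_0^sS(\tau)\big(\tilde f(s-\tau)-\tilde f(s)\big)\,d\tau+\Big(\int_0^sS(\tau)\,d\tau-\mathcal R\Big)\tilde f(s).\end{aligned}$$
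Each of the four terms is $\lesssim t^{-\alpha-1/k}$ in $L^2_-$.

- For the first, use (4.1) and the definition of $M_t$. Replacing $\pi_b(s-\tau)$ by $\pi_b(s)$ costs $Ct^{-\alpha-1}\int_0^{t/4}\tau\|f\|_+\,d\tau\lesssim t^{-\alpha-1/k}$.
- For the second, use (5.4) and $|\chi(s)-\chi(\tau)|\le2(s-\tau)/t$.
- For the third, (5.6) gives $\|\tilde f(s-\tau)-\tilde f(s)\|_+\lesssim\tau t^{-\alpha-1}+t^{-2}$.
- For the fourth, use (4.2) and $\|\tilde f(s)\|_+\lesssim t^{-\alpha}$.

Since $|p|\le Ce^{\eta x}$, Lemma 5.1 with $\ell=C\log t$ gives $\|p(s)\|_-\lesssim t^{-\alpha-1/k}$ on $[0,t]$.

By (5.6), the same bound holds for $\psi(s)=v(s)-W_{a(t)}$ on $[t-1,t]$. This function solves
$$\psi_s=(Q(\partial_x)+b\partial_x)\psi-V\psi+bW_{a(t)}',$$
with $V$ bounded and $\|bW'_{a(t)}\|_-\lesssim t^{-2}$. By (2.3), the constant-coefficient semigroup maps $L^2_-$ into $\langle x\rangle^rL^\infty$ with norm $O(\tau^{-1/(4n)})$ for $\tau\le1$. Duhamel's formula on $[t-1,t]$ completes the proof. ∎

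### 5.4 Proof of Theorem 1

*The moment, and parts (ii) and (iii).* Let $b=0$, so that $T$ is arbitrary. Absolute convergence of $M$ follows from (5.4). Integrating (5.1) in time and using (4.2) gives $\int_0^\infty v\,dt=\mathcal R\big(v_0+\int_0^\infty f\,dt\big)$. Hence
$$\beta\Big(v_0+\int_0^\infty f\,dt\Big)=\int x^{m'}\Big(v_0-\int_0^\infty\mathcal N(v)\,dt\Big)dx=M(u_0). \tag{5.7}$$
In particular $|M_t-M|\lesssim t^{-1/k}$. By (5.6), Proposition 5.3 remains true with $a(t)$ replaced by $a=M\mathcal A(0)t^{-\alpha}$. If $M=0$, this is (iii). If $M\ne0$, then $X(t)=c_*t+x_a$, and (ii) follows from the identity
$$u^\varepsilon(t,c_\varepsilon t+x_a+x)-U_{\operatorname{sgn}a}(x)=|a|^{-1}e^{-\eta x}(v-W_a)(t,x+x_a). \tag{5.8}$$

*Continuity of $M$, and part (iv).* Let $v$ and $\tilde v$ solve (2.1) with parameters $b$ and $0$. By (2.2) and (2.4),
$$\|v(t)-\tilde v(t)\|\le\|v_0-\tilde v_0\|+|b|\int_0^t\|\partial_x\tilde v\|\,d\tau ,$$
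and the integral is finite by the energy estimate for $\tilde v$. Lemma 2.1 also gives $|f|\le Ce^{-\eta|x|}$. For fixed $t$, the function $f(t)\in L^2_+$ thus depends continuously on $(u_0,b)$ at $b=0$.

By (5.4), (5.7) and dominated convergence, $M$ is continuous on $\mathcal X$. For the same reason, $M_t\to M$ in the limit considered in (iv), so $t^\alpha a(t)\to M\mathcal A(s)$. Proposition 5.3 and (5.8) now give (iv).

*Part (i).* Openness follows from continuity. For density, let $b=0$, choose $h\in C_c^\infty$ with $\beta(h)=1$, and put $h_\tau=S(\tau)h$ for $\tau\ge2$. We first bound $e^{-\eta x}h_\tau$ in $\mathcal X$.

By (2.2), $\operatorname{Re}Q(i\xi\pm1/\tau)\le C/\tau$. The energy estimate then bounds $e^{\pm x/\tau}S(t)h$ in $L^2$, uniformly for $t\le\tau$. Smoothing by (2.3) gives $|h_\tau|\le Ce^{-|x|/\tau}$.

Next, $\psi=e^{-\eta x}S(t)h$ solves
$$\psi_t=(P(\partial_x)+c_*\partial_x-K)\psi+K\mathbf 1_{x\ge0}\psi ,$$
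and the last term has $L^2$ norm at most $K\|h\|$. By the choice of $K$, the constant-coefficient semigroup here has an $L^2\to H^1$ norm that is integrable on $(0,\infty)$. So $\psi$ is bounded in $H^1$.

These two bounds show that $\|e^{-\eta x}h_\tau\|_{\mathcal X}\le C\tau^{r+1}$. They also show that $e^{-\eta x}h_\tau$ is a limit in $\mathcal X$ of compactly supported functions. Finally, letting $t\to\infty$ in $S(t)h_\tau=S(t+\tau)h$ and using (4.1), we find $\beta(h_\tau)=1$.

Now suppose that $M(u_0)=0$. The data $\tilde u_0=u_0+\tau^{-r-2}e^{-\eta x}h_\tau$ converge to $u_0$ as $\tau\to\infty$. The rescaled difference $p=\tau^{r+2}(\tilde v-v)$ of the two solutions satisfies
$$p=S(t+\tau)h+S*\big((V_0-V)p\big)$$
with $V$ admissible, uniformly in $\tau$. Lemma 5.2 with $\tau_0=\tau$ and (5.7) give
$$M(\tilde u_0)=\tau^{-r-2}\Big(1+O\big(\tau^{-1/k}(\log\tau)^N\big)\Big),$$
which is nonzero for large $\tau$. By continuity of $M$, the perturbation can be cut off to have compact support. ∎

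## 6. The wake in the extended Fisher–Kolmogorov equation

For (1.5) we have $q=\sqrt2/3$, $m=2$ and $m'=1$. The formula for $\mathcal A$ in Theorem 2 follows from the usual contour integral for $\operatorname{Ai}$. The shape of $U_+$ is given by Lemma B.2.

It remains to show that a phase deposited by the front stays in place. We use localized energies, a standard tool for gradient systems; see [19]. Let $|\varepsilon|\le1/2$, and set $\bar u=\sqrt{1+\varepsilon}$ and $\Phi(u)=\frac14(u^2-\bar u^2)^2$. We call $u$ *$\delta$-close* on an interval $I$ if $\|u-\bar u\|^2_{H^2(x,x+1)}\le\delta$ for all $x\in I$. We write $I_d$ for the set of points at distance at least $d$ from $\mathbb R\setminus I$.

**Lemma 6.1.** *Given $c_0,\delta_0,C_0>0$, there are $\tau\ge1$ and $\delta>0$ with the following property. Let $u$ solve (1.5) on $[0,\tau]$ with an added forcing $F$, where $|F|\le\delta^2$ and $\|u(t)\|_{C^4}\le C_0$. If $u(0)$ is $\delta$-close on $I$, then $|u-\bar u|\le\delta_0$ on $[0,\tau]\times I_{c_0\tau}$, and $u(\tau)$ is $\delta$-close on $I_{2c_0\tau}$.*

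**Proof.** We may assume that $\delta_0$ is small. For small $\mu>0$, let
$$\omega=\operatorname{sech}(\mu(x-x_0)),\qquad E=\int\omega\Big(\tfrac1{24}u_{xx}^2+\tfrac12u_x^2+\Phi(u)\Big).$$
Then
$$E'=\int\omega\,u_t(F-u_t)+\int u_t\Big(\tfrac16\omega'u_{xxx}+\tfrac1{12}\omega''u_{xx}-\omega'u_x\Big).$$
Integration by parts, the equation and the bound $\Phi'(u)^2\le C\Phi(u)$ give
$$\int\omega u_{xxx}^2\le C\int\omega(u_{xx}^2+u_{xxxx}^2)\le CE+C\int\omega(u_t^2+F^2).$$
Since $|\omega'|+|\omega''|\le C\mu\omega$, Young's inequality yields $E'\le C_1\mu^2E+C\delta^4/\mu$ for small $\mu$.

Take $\delta=e^{-2C_1\mu^2\tau}$. For $x_0\in I_{c_0\tau}$ and $t\le\tau$,
$$E(t)\le C\mu^{-1}e^{C_1\mu^2\tau}\big(\delta+e^{-\mu c_0\tau}+\tau\delta^4\big).$$
If $C_1\mu<c_0$, this tends to zero as $\tau\to\infty$. Since $u$ is Lipschitz in $x$, the value $\Phi(u(t,x_0))$ is then uniformly small. By continuity in $t$, we obtain $|u(t,x_0)-\bar u|\le\delta_0$.

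Next, $p=u-\bar u$ solves $p_t=-\frac1{12}p_{xxxx}+p_{xx}-u(u+\bar u)p+F$, and $u(u+\bar u)\ge3/4$ on $I_{c_0\tau}$. Let $\omega_1$ be the weight above with a fixed small rate $\mu_1$, centered at $x_0\in I_{2c_0\tau}$. Then
$$\frac d{dt}\int\omega_1p^2\le-\frac12\int\omega_1p^2+C\delta^4+Ce^{-\mu_1c_0\tau}.$$
By interpolation with the $C^4$ bound,
$$\|p(\tau)\|_{H^2(x_0,x_0+1)}^2\le C\|p(\tau)\|_{L^2(x_0,x_0+1)}\le C\big(e^{-\tau/4}+\delta^2+e^{-\mu_1c_0\tau/2}\big).$$
This is at most $\delta$ if we first take $\mu$ small and then $\tau$ large. ∎

**Proof of Theorem 2.** Fix $0<y_1<y<y_2<1$ such that the claimed limit is constant and nonzero on $[y_1,y_2]$. By the symmetry $u\mapsto-u$, we may assume that it equals $1$. Fix small $c_0,\delta_0>0$. By Lemma A.1 and parabolic regularity, all derivatives of $u=u^\varepsilon$ are uniformly bounded for $t\ge1$.

Let $Y(t)=c_\varepsilon t-\frac\alpha\eta\log T-L$. Take $L$ large and then $T$ large. By Theorem 1(iv) and $U_+(-\infty)=1$, the function $u-\bar u$ is then as small as we wish on $[Y(t),Y(t)+1]$, uniformly for $y_1T\le t\le y_2T$. By interpolation, the same holds in $C^4$.

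Let $\chi$ be smooth, equal to $1$ on $x\le0$ and to $0$ on $x\ge1$. Define
$$\tilde u=\bar u+\chi(x-Y(t))\,(u-\bar u).$$
Its $C^4$ norm is bounded independently of $L$ and $T$, which fixes $\tau$ and $\delta$ in Lemma 6.1. For $y_1T\le t\le y_2T$, it solves (1.5) with a forcing smaller than $\delta^2$.

Iterate Lemma 6.1 for $\tilde u$, starting at time $y_1T$ with $I=[Y(y_1T)+1,\infty)$. At a time within $\tau$ of $y_2T$, we find that $u$ is $\delta$-close on
$$\big[(c_*y_1+2c_0+o(1))T,\ (c_*y_2-o(1))T\big].$$
Now iterate the lemma for $u$ itself up to time $T$. This gives $|u(T,\cdot)-\bar u|\le\delta_0$ on
$$\big[(c_*y_1+4c_0+o(1))T,\ (c_*y_2-2c_0-o(1))T\big].$$
For small $c_0$, this interval contains $c_*Ty'$ for all $y'$ near $y$. Since $\delta_0$ is arbitrary and $\bar u\to1$, the theorem follows. ∎

## Appendix A. Global bounds

**Lemma A.1.** *Let $u_t=P(\partial_x)u+a_1u_x+a_0u-g(u)+F(x)$, where $|a_0|$, $|a_1|$, $\|F\|_\infty$ and $\|u(0)\|_\infty$ are at most $C_0$. Then $u$ is global, and $\sup_t\|u(t)\|_\infty$ is bounded in terms of $C_0$.*

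**Proof.** Let $\omega=\operatorname{sech}(x-x_0)$. Gårding's inequality and the superlinearity of $g$ give
$$\frac d{dt}\int\omega u^2\le C\int\omega(1+u^2)-2\int\omega\,u\,g(u)\le C'-\int\omega u^2 .$$
Thus $u$ is bounded in the uniformly local space $L^2_{\rm ul}$. By (1.3), $\|g(u)\|_{L^1_{\rm ul}}\le C(1+\|u\|_\infty)$. For $0<\tau\le1$, Duhamel's formula and (2.3) give
$$\|u(t+\tau)\|_\infty\le C\tau^{-1/(4n)}+C\int_0^\tau(\tau-s)^{-1/(2n)}\big(1+\|u(t+s)\|_\infty\big)\,ds .$$
At $t=0$ the first term may be replaced by $C\|u(0)\|_\infty$. The singular Gronwall inequality concludes the proof. ∎

**Proof of Lemma 2.1.** Lemma A.1 gives $|v|\le Ce^{\eta x}$. Equation (2.1) is then a linear equation with the bounded nonnegative potential $g(u)/u$, and $v_0\in L^2\cap L^\infty$. By (2.2), $\|v(t)\|\le\|v_0\|$. The bound in $L^\infty$ follows from (2.3) on time intervals of length one. ∎

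## Appendix B. The critical fronts

**Proposition B.1.** *For each sign, (1.4) has exactly one bounded solution with $U_\pm\sim\pm x^me^{-\eta x}$ at $+\infty$. It satisfies $e^{\eta x}U_\pm\in\mathcal P_m$.*

**Proof.** *Uniqueness.* A bounded solution of (1.4) has bounded derivatives up to order $2n$. So $W=e^{\eta x}U$ has the required decay at $-\infty$. At $+\infty$, $W$ grows polynomially and $Q(\partial_x)W=\mathcal N(W)$ decays exponentially. The only imaginary root of $Q$ is $0$, so $W$ is a polynomial plus an exponentially small term. Hence $W\in\mathcal P_m$. The difference of two such solutions with the same sign lies in $\mathcal P_{m-1}$, and it vanishes by (2.4) and Lemma 2.3.

*Existence.* Let $\theta_\pm=\pm\theta$, with $\theta$ as in Section 3. For $0<\lambda\le1$, solve
$$u_t=P(\partial_x)u+c_*u_x-g(u)-\lambda(u-e^{-\eta x}\theta_\pm),\qquad u(0)=e^{-\eta x}\theta_\pm .$$
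By Lemma A.1, $u$ is bounded uniformly in $t$ and $\lambda$. The function $\psi=e^{\eta x}u-\theta_\pm$ solves
$$\psi_t=(Q(\partial_x)-\lambda)\psi-\big(\mathcal N(\theta_\pm+\psi)-\mathcal N(\theta_\pm)\big)+h_0,\qquad\psi(0)=0,$$
where $h_0=Q(\partial_x)\theta_\pm-\mathcal N(\theta_\pm)$ is localized and supported in $x\ge1$. This flow contracts $L^2$ distances at rate $\lambda$. Therefore $\psi$ converges to a steady state $\psi_\lambda\in H^{2n}$, and $|\theta_\pm+\psi_\lambda|\le Ce^{\eta x}$.

Testing the steady equation with $\psi_\lambda$ gives $c\|\partial_x^n\psi_\lambda\|^2\le\int h_0\psi_\lambda$. Since $\psi_\lambda$ is uniformly bounded on $[0,1]$, Taylor's formula gives $|\psi_\lambda|\le C\langle x\rangle^n(1+\|\partial_x^n\psi_\lambda\|)$ for $x\ge0$. Together these bound $\|\partial_x^n\psi_\lambda\|$ uniformly in $\lambda$. Along a sequence $\lambda\to0$, $\psi_\lambda$ thus converges locally uniformly to some $\psi$.

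We have $\psi_\lambda=(\lambda-\mathcal L_0)^{-1}h_\lambda$, where
$$h_\lambda=Q(\partial_x)\theta_\pm-\mathcal N(\theta_\pm+\psi_\lambda)+V_0\psi_\lambda,\qquad|h_\lambda|\le Ce^{-\eta|x|/2}.$$
So $h_\lambda$ converges in $L^2_+$ to a localized function $h$. By Proposition 4.1, $(\lambda-\mathcal L_0)^{-1}\to\mathcal R$ as operators $L_+^2\to L^2_-$. Hence $\psi=\mathcal Rh\in\mathcal P_{m-1}$, and $U_\pm=e^{-\eta x}(\theta_\pm+\psi)$ is the required front. ∎

For small $\gamma$, EFK fronts were constructed in [20]. At $\gamma=1/12$ we use monotone iteration, as in [11].

**Lemma B.2.** *For the EFK equation, $U_+$ is nonincreasing and $U_+(-\infty)=1$.*

**Proof.** Put $\Delta(\nu)=P(\nu)+c_*\nu=(1+\nu/\eta)^3(1-\nu/(3\eta))$. Let $J$ be the density of a sum of three independent exponential variables of rate $\eta$, minus an independent one of rate $3\eta$. Then $J$ is a fundamental solution of $\Delta(\partial_x)$, and $J*e^{\nu x}=e^{\nu x}/\Delta(\nu)$ for $-\eta<\nu<3\eta$.

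We solve $U=J*U^3$. With $Y=1-U$, this reads $Y=J*\Psi(Y)$, where $\Psi(Y)=1-(1-Y)^3$. On $[0,1]$, $\Psi$ is increasing and $3Y-3Y^2\le\Psi(Y)\le3Y$.

The function $\Delta$ increases from $1$ to $9$ on $[0,2\eta]$. Choose $\mu$ in this interval with $\Delta(\mu)=3$, and choose $\mu<\mu'<\min(2\mu,2\eta)$. Then $\min(1,e^{\mu x})$ is a supersolution. The function $(e^{\mu x}-Ae^{\mu'x})_+$ is a subsolution as soon as $A\ge1$ and $3(A+1)\le A\Delta(\mu')$.

Iterating from the supersolution gives a nondecreasing solution $Y$ between the two. Its limits are fixed points of $\Psi$, so they equal $0$ and $1$. Thus $U=1-Y$ is a nonincreasing solution of (1.4) that joins $1$ to $0$.

The state $0$ is hyperbolic, and its only stable eigenvalue is $-\eta$. Hence $U=O(e^{-\eta x/2})$ at $+\infty$, and $e^{\eta x}U^3$ is localized. Now $e^{\eta x}U=(e^{\eta x}J)*(e^{\eta x}U^3)$. The function $e^{\eta x}J$ is $O(\langle x\rangle^2)$, and it is asymptotic to a positive multiple of $x^2$ at $+\infty$. It follows that $U\sim Cx^2e^{-\eta x}$ with $C>0$. By Proposition B.1, $U$ is a translate of $U_+$. ∎
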